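# Consistent Low-Rank Approximation with Recourse $k+\sqrt{k}/\varepsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In consistent low-rank approximation, the rows of an $n\times d$ matrix arrive one at a time. After each row, an algorithm reports a rank-$k$ projector $P_t$ whose squared Frobenius error is within a factor $1+\varepsilon$ of optimal. Its recourse is $\sum_t\|P_t-P_{t-1}\|_F^2$. For polynomially conditioned streams, the best known bound was $O(k\varepsilon^{-2}\log^3 n)$. We show that, up to logarithmic factors, the optimal recourse of a randomized algorithm on these streams is $k+\sqrt{k}/\varepsilon$. Deterministic algorithms need $\Omega(k/\varepsilon)$. For additive error, we reduce the recourse from $\tilde O(k/\varepsilon)$ to $\tilde O(1/\varepsilon)$.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$ have rows $a_1,\dots,a_n$, and let $A_t$ consist of the first $t$ of them. For $1\le k<d$, the SVD of $A_t$ gives an orthogonal projector $P$ of rank $k$ that minimizes $\|A_t-A_tP\|_F^2$. Call the minimum $\mathrm{OPT}_t$. Recomputing the SVD after every row gives the best possible error, but the reported subspace may then change at every step. This is costly when the subspace supplies the features of another model. Woodruff and Zhou [WZ26] formalized the trade-off.

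**Definition 1.1 (Consistent low-rank approximation).** Given $k$ and $0<\varepsilon<1$, output after each row $a_t$ an orthogonal projector $P_t$ of rank $k$ such that
$$\|A_t-A_tP_t\|_F^2\le(1+\varepsilon)\,\mathrm{OPT}_t, \tag{1}$$
while minimizing the *recourse* $\sum_{t=2}^n\|P_t-P_{t-1}\|_F^2$.

We measure the conditioning of the stream by
$$\kappa=\|A\|_F^2\,/\,\min\{\mathrm{OPT}_t:\mathrm{OPT}_t>0\},$$
with $\kappa=1$ if every $\mathrm{OPT}_t$ is zero. For example, $\kappa=\mathrm{poly}(n)$ if $A$ is an integer matrix and $d$, the entries, and the condition numbers of the prefixes are all at most $\mathrm{poly}(n)$.

The results of [WZ26] leave three questions open.

1. **Optimal recourse.** What is the right dependence on $k$ and $\varepsilon$ for well-conditioned streams?
2. **Randomization.** Can a randomized algorithm have smaller recourse than every deterministic one?
3. **Additive error.** If error $\mathrm{OPT}_t+\varepsilon\|A_t\|_F^2$ is allowed, must the recourse grow linearly with $k$?

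We answer all three, up to logarithmic factors.

### 1.1 Outline

Sections 1.2 and 1.3 state the results and the ideas behind them. Section 2 discusses earlier work. Section 3 collects known tools and Section 4 proves new ones. Section 5 gives the additive-error algorithm, which is the simpler of our two. Section 6 gives the relative-error algorithm, and Section 7 the lower bounds.

### 1.2 Summary of contributions

Unless stated otherwise, the stream is fixed before the algorithm makes its random choices. Our main result is the following.

**Theorem 1.2 (Restatement of Theorem 6.1).** *Suppose a number $N\ge\max\{n,d,\kappa,1/\varepsilon,100\}$ is given. There is a randomized online algorithm that always satisfies (1) and has expected recourse*
$$O\!\left(\Big(k+\frac{\sqrt k}{\varepsilon}\Big)\log^3N\,\log(2k)\right).$$

Theorem 7.1 shows that every randomized online algorithm needs recourse
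$$\Omega\!\left(\frac{k\log\kappa}{\ln(1+\varepsilon\sqrt k)}\right),\quad\text{which is}\quad\Omega\!\left(\Big(\frac{k}{\log 2k}+\frac{\sqrt k}{\varepsilon}\Big)\log\kappa\right).$$
So the optimal recourse on polynomially conditioned streams is $\tilde\Theta(k+\sqrt k/\varepsilon)$. Theorem 7.2 shows that deterministic algorithms need $\Omega(k\varepsilon^{-1}\log\kappa)$, as do randomized algorithms facing an adversary who sees their outputs. At $\varepsilon=k^{-1/2}$, the previous upper bound is $\tilde O(k^2)$, the deterministic lower bound is $\Omega(k^{3/2})$, and our algorithm achieves $\tilde O(k)$.

For additive error, Theorem 5.1 gives recourse $\tilde O(1/\varepsilon)$ on every integer stream with polynomially bounded entries, whatever its conditioning.

We do not determine the exact logarithmic factors. We also do not improve the relative-error bounds for arbitrary integer streams, where $\log\kappa$ can be of order $k$.

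### 1.3 Overview of techniques

The distance in Definition 1.1 is squared. Turning $k$ directions through a right angle costs $\Theta(k)$ in one step, but only $\Theta(1)$ when spread over $k$ steps. So an algorithm should move as slowly as (1) allows.

Which method is cheapest depends on the ratio $m=\mathrm{OPT}_t/\sigma_{k+1}^2(A_t)$. We describe the cost of two methods over a period in which $\mathrm{OPT}_t$ doubles.

#### 1.3.1 Large $m$: slow rotation

After each row we apply one step of subspace iteration with a small step size and a tiny random perturbation. A direction whose eigenvalue is at distance $x$ from the threshold $\sigma_{k+1}^2$ is then corrected within about $\varepsilon\,\mathrm{OPT}_t/x$ steps. Each row has rank one, so only about that many such directions can be waiting at any time. Their total error is a harmonic sum, of size $\tilde O(\varepsilon\,\mathrm{OPT}_t)$. The recourse of this method is $\tilde O(k+k/(m\varepsilon))$.

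#### 1.3.2 Small $m$: a random set of spare directions

All near-optimal projectors are now within squared distance $O(m)$ of each other. The difficulty is that up to $k$ directions of the current subspace may lie just above the threshold. An adversary who knows which of them will be dropped next can force $k$ swaps in a row.

We sample $O(m)$ of these directions as *spares*, favouring those closest to the threshold, and artificially raise all the others. Lazy updates then cost $O(m)$ until the spares run out. The stream does not know the spares, so by that time it has probably used up a constant fraction of all the candidates. The recourse of this method is $O(m\varepsilon^{-1}\log 2k)$.

Switching between the methods at $m=\sqrt k$ gives Theorem 1.2. The lower bound is built at this same value of $m$.

## 2. Related work

Consistency was studied for clustering in [LV17, FLNS21] and introduced for low-rank approximation in [WZ26], which is the closest work to ours. Its relative-error algorithms shorten the stream by online ridge leverage score sampling [BDM+20] and then bound the cost of each sampled row. Its algorithm for integer streams also splits into cases at $\sqrt k$, though it balances different costs. Table 1 lists the bounds.

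| Reference | Error | Setting | Recourse |
|---|---|---|---|
| [WZ26] | additive | integer entries at most $M$ | $O(k\varepsilon^{-1}\log(ndM))$ |
| Theorem 5.1 | additive | integer entries at most $M$ | $O(\varepsilon^{-1}\log^2(ndM/\varepsilon)\log 2k)$ |
| [WZ26] | relative | integer entries at most $M$ | $k^{3/2}\varepsilon^{-2}\,\mathrm{polylog}(ndM)$ |
| [WZ26] | relative | polynomial conditioning | $O(k\varepsilon^{-2}\log^3n)$ |
| Theorem 6.1 | relative | polynomial conditioning | $O((k+\sqrt k/\varepsilon)\log^3n\log 2k)$ |
| Theorem 7.1 | relative | any online algorithm | $\Omega((k/\log 2k+\sqrt k/\varepsilon)\log\kappa)$ |
| Theorem 7.2 | relative | any deterministic online algorithm | $\Omega(k\varepsilon^{-1}\log\kappa)$ |

*Table 1. Bounds on recourse. The row for Theorem 6.1 assumes $d,\kappa,1/\varepsilon\le\mathrm{poly}(n)$.*

Woodruff and Zhou also state a lower bound of $\Omega(k\varepsilon^{-1}\log(n/k))$, even for algorithms that know the whole input. That statement puts no restriction on conditioning. However, its construction has $\Theta(\varepsilon^{-1}\log(n/k))$ phases, in each of which the optimum grows by a factor $1+O(\varepsilon)$. This suggests that $k/\varepsilon$ is a barrier for well-conditioned streams too. Theorem 1.2 shows that it is not. Once $k$ and $1/\varepsilon$ exceed a fixed power of $\log N$, no stream with $\kappa\le N$ requires that much recourse.

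We borrow ideas from several places. Slow rotation is a form of the Oja and Brockett flows [Oja82, Bro91]. Subspace iteration with noise was analyzed in [HP14] for a fixed matrix; our matrix changes and need not have a spectral gap. The choice of spares combines randomized marking in paging [FKL+91] with sampling in proportion to a residual [DRVW06]. The log-determinant argument in Lemma 6.2 is that of online row sampling [CMP16]. Theorem 7.2 adapts the deterministic paging lower bound [ST85].

## 3. Tools from existing literature

### 3.1 Notation

Write $M_t=A_t^{\mathsf T}A_t$. The eigenvalues of a symmetric matrix $K$ are $\lambda_1(K)\ge\dots\ge\lambda_d(K)$, and $K_+$ is its positive part. Put
$$\mathrm{cost}(P,K)=\mathrm{tr}((I-P)K),\qquad \mathrm{opt}(K)=\sum_{i>k}\lambda_i(K),\qquad \mathrm{ray}_K(x)=\frac{x^{\mathsf T}Kx}{x^{\mathsf T}x}.$$
Thus $\|A_t-A_tP\|_F^2=\mathrm{cost}(P,M_t)$ and $\mathrm{OPT}_t=\mathrm{opt}(M_t)$.

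Let $\mathrm{Top}(K)$ be the projector onto $k$ leading eigenvectors of $K$, with ties broken by any fixed rule. We identify a subspace with its orthogonal projector. When a matrix $G$ is applied to a subspace $X$, we write $GX$ for the image. For projectors $P,Q$ of rank $k$,
$$\|P-Q\|_F^2=2\,\mathrm{tr}((I-P)Q)\le 2k.$$
Finally, $H_k=\sum_{r=1}^k1/r$.

### 3.2 Eigenvalues and Gaussian matrices

**Lemma 3.1 ([HJ13], Chapter 4).** *Let $K$ be a symmetric $d\times d$ matrix.*

*(a) $\lambda_i(K)$ is the maximum of $\min\mathrm{ray}_K$ over subspaces of dimension $i$, and the minimum of $\max\mathrm{ray}_K$ over subspaces of dimension $d-i+1$.*

*(b) If $K'-K$ is positive semidefinite of rank at most $r$, then $\lambda_i(K)\le\lambda_i(K')$ and $\lambda_{i+r}(K')\le\lambda_i(K)$.*

*(c) The $j$-th largest eigenvalue of the compression of $K$ to a subspace of dimension $d-k$ is at least $\lambda_{k+j}(K)$.*

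**Lemma 3.2 ([DS01]; [SST06], Theorem 3.3).** *Let $\Gamma$ be a $p\times p$ matrix of independent standard Gaussians. Then $\Pr[\|\Gamma\|_2\ge2\sqrt p+x]\le e^{-x^2/2}$. For every fixed matrix $C$ and all $\zeta,\gamma>0$,*
$$\Pr[\sigma_{\min}(C+\zeta\Gamma)\le\gamma]\le2.35\sqrt p\,\gamma/\zeta.$$

### 3.3 The exponential flow

**Lemma 3.3.** *Let $K$ be symmetric.*

*(a) Along $x(s)=e^{sK}x$, the quantity $\mathrm{ray}_K(x(s))$ is nondecreasing and equals $\frac{d}{ds}\ln\|x(s)\|$.*

*(b) If $X$ is a subspace, $\eta>0$ and $X'=e^{\eta K}X$, then $\|X'-X\|_F^2\le\eta\,(\mathrm{cost}(X,K)-\mathrm{cost}(X',K))$.*

*Proof.* Part (a) follows by differentiating and applying Cauchy–Schwarz. For (b), the projector $P(s)$ onto $e^{sK}X$ satisfies $\dot P=(I-P)KP+PK(I-P)$. Hence $\frac{d}{ds}\mathrm{tr}(PK)=\|\dot P\|_F^2$. Now use $\|P(\eta)-P(0)\|_F^2\le\eta\int_0^\eta\|\dot P\|_F^2\,ds$. ∎

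## 4. New tools for moving a subspace

### 4.1 Capacity

For a level $\nu$, define the *capacity* of $K$ and the part of it due to the top $k$ eigenvalues:
$$c_\nu(K)=\sum_{i=1}^d(\nu-\lambda_i(K))_+,\qquad u_\nu(K)=\sum_{i=1}^k(\nu-\lambda_i(K))_+.$$
Both are nonincreasing in the semidefinite order. If $\lambda_{k+1}(K)\le\nu$, then
$$c_\nu(K)=u_\nu(K)+(d-k)\nu-\mathrm{opt}(K). \tag{2}$$

**Lemma 4.1.** *Let $K,K'$ be symmetric, and let $Z$ project onto the eigenvectors of $K'$ with eigenvalue at least $\nu$. Then*
$$c_\nu(K)-c_\nu(K')\ge\mathrm{tr}\big(Z(\nu I-K)_+\big)+\mathrm{tr}\big((I-Z)(K'-K)\big).$$

*Proof.* We have
$$c_\nu(K')=\mathrm{tr}\big((I-Z)(\nu I-K')\big)\le\mathrm{tr}\big((I-Z)(\nu I-K)_+\big)-\mathrm{tr}\big((I-Z)(K'-K)\big).$$
Substitute $\mathrm{tr}(\nu I-K)_+=c_\nu(K)$. ∎

### 4.2 Lazy updates

The next lemma analyzes an update that gives the previous subspace a bonus $\theta$. Its point is that eigenvalues well above the threshold contribute nothing to the bound, however much they grow.

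**Lemma 4.2.** *Let $K_0\preceq\dots\preceq K_n$ be positive semidefinite with $\lambda_{k+1}(K_n)\le\mu$, and let $\theta>0$. Let $P_0$ project onto $k$ leading eigenvectors of $K_0$, and put $P_{-1}=P_0$. Define $L_t=K_t+\theta P_{t-1}$ for $t\ge0$ and $P_t=\mathrm{Top}(L_t)$ for $t\ge1$. Then, with $\nu=\mu+11\theta$,*
$$\sum_{t=1}^n\|P_t-P_{t-1}\|_F^2\le\frac{9}{2\theta}\Big(\mathrm{opt}(L_n)-\mathrm{opt}(K_0)+u_\nu(K_0)\Big).$$

*Proof.* Write $c=c_\nu$ and
$$W_t=I-P_t,\quad G_t=K_t+\theta P_t,\quad J_t=\mathrm{cost}(P_t,K_t),\quad d_t=\tfrac12\|P_t-P_{t-1}\|_F^2.$$
Then $G_0=L_0$ and $d_0=0$. The $(k+1)$-st eigenvalue of every $L_t$ and $G_t$ is at most $\mu+\theta$. Let $Z_t$ project onto the eigenvectors of $G_t$ with eigenvalue at least $\nu$, and put $z_t=\mathrm{tr}(Z_tW_{t-1})$. Since the $P_t$ have equal traces, every matrix $Z$ satisfies
$$\mathrm{tr}\big((I-Z)(P_s-P_t)\big)=\mathrm{tr}\big(Z(W_s-W_t)\big). \tag{3}$$

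We prove three inequalities for $t\ge1$.

First, $\mathrm{opt}(L_t)=J_t+\theta d_t$ and $\mathrm{opt}(G_{t-1})\le J_{t-1}$. Also $L_t\succeq G_{t-1}$, so (2) gives $\mathrm{opt}(L_t)-\mathrm{opt}(G_{t-1})\le c(G_{t-1})-c(L_t)$. Therefore
$$\theta d_t\le J_{t-1}-J_t+c(G_{t-1})-c(L_t). \tag{4}$$

Second,
$$0\le c(G_t)-c(L_t)\le\theta z_t. \tag{5}$$
For the upper bound, apply Lemma 4.1 to $(K,K')=(L_t,G_t)$ and use (3). This gives $c(L_t)-c(G_t)\ge\theta\,\mathrm{tr}(Z_t(W_t-W_{t-1}))\ge-\theta z_t$. For the lower bound, apply it to $(G_t,L_t)$. The projector $Z$ now satisfies $Z\preceq P_t$, so $c(G_t)-c(L_t)\ge\theta\,\mathrm{tr}(ZW_{t-1})\ge0$.

Third, apply Lemma 4.1 to $(L_{t-1},G_t)$. Here $(\nu I-L_{t-1})_+\succeq10\theta W_{t-1}$ and $G_t-L_{t-1}\succeq\theta(P_t-P_{t-2})$. With (3), this gives
$$c(L_{t-1})-c(G_t)\ge10\theta z_t-\theta\,\mathrm{tr}(Z_tW_{t-2}).$$
By the triangle inequality, $\mathrm{tr}(Z_tW_{t-2})=\|Z_tW_{t-2}\|_F^2\le2z_t+4d_{t-1}$. Using the lower bound in (5), we obtain
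$$8\theta z_t\le c(L_{t-1})-c(L_t)+4\theta d_{t-1}. \tag{6}$$

Let $\Delta=c(L_0)-c(L_n)$. Sum (4), using (5) and $J_0=\mathrm{opt}(K_0)\le J_n$, to get $\theta\sum d_t\le\Delta+\theta\sum z_t$. Sum (6) to get $8\theta\sum z_t\le\Delta+4\theta\sum d_t$. Together these give $\sum d_t\le9\Delta/(4\theta)$.

Finally, $\mathrm{opt}(L_0)=\mathrm{opt}(K_0)$ and $L_0\succeq K_0$. So (2) gives $\Delta\le\mathrm{opt}(L_n)-\mathrm{opt}(K_0)+u_\nu(K_0)$. ∎

### 4.3 Slow rotation

**Lemma 4.3.** *Fix a positive semidefinite $K_0$, vectors $b_1,\dots,b_n$, and tolerances $0<\beta_1\le\dots\le\beta_n$. Put $K_t=K_{t-1}+b_tb_t^{\mathsf T}$. Let $R\ge\max\{n,d,100\}$ satisfy $\mathrm{tr}\,K_t\le R\beta_t$ for all $t\ge1$. Let $\Gamma_1,\dots,\Gamma_n$ be independent standard Gaussian $d\times d$ matrices, and define*
$$\eta_t=\frac{80H_k\ln R}{\beta_t},\qquad G_t=I+R^{-8}\Gamma_t,\qquad X_0=\mathrm{Top}(K_0),\qquad X_t=e^{\eta_tK_t}G_tX_{t-1}.$$
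*With probability at least $1-R^{-2}$, both of the following hold:*

*(a) $\mathrm{cost}(X_t,K_t)\le\mathrm{opt}(K_t)+\beta_t$ for every $t\ge1$;*

*(b) $\displaystyle\sum_{t=1}^n\|X_t-X_{t-1}\|_F^2\le1+2\eta_1\mathrm{opt}(K_0)+2\sum_{t=1}^n\eta_t\|(I-X_{t-1})b_t\|^2$.*

We call this procedure *SlowRotate*.

*Proof.* **The good event.** For $1\le r\le\min\{k,t\}$, put $f=t-r+1$ and
$$\Phi=e^{\eta_tK_t}G_t\cdots e^{\eta_{f+1}K_{f+1}}G_{f+1}\,e^{\eta_fK_f},$$
so that $X_t=\Phi G_fX_{f-1}$. Let $U$ be an orthonormal basis of $X_{f-1}$, and let $V$ hold the top $k$ right singular vectors of $\Phi$. The pair $(U,V)$ is independent of $\Gamma_f$. Given this pair, $V^{\mathsf T}\Gamma_fU$ is a standard Gaussian $k\times k$ matrix.

There are at most $R^2$ pairs $(t,r)$. By Lemma 3.2 and a union bound, with probability at least $1-R^{-2}$,
$$\|G_t-I\|_2\le\omega:=R^{-7}\ \text{ for all }t,\qquad \sigma_{\min}(V^{\mathsf T}G_fU)\ge R^{-13}\ \text{ for all }(t,r).$$
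Assume this from now on.

**Catching up with an earlier matrix.** Fix $t$. Write $\beta=\beta_t$ and $\mu=\lambda_{k+1}(K_t)$. Let $\rho_1\ge\dots\ge\rho_k$ be the eigenvalues of the compression of $K_t$ to $X_t$. For $1\le r\le k$, put
$$x_r=\frac{20\ln R}{r\eta_t}=\frac{\beta}{4rH_k},\qquad \iota=5R^{-4}\beta,\qquad f=\max\{t-r+1,0\}.$$
We claim that, for all $i\le k$,
$$\rho_i\ge\lambda_i(K_f)-x_r, \tag{7}$$
$$\rho_i\ge\lambda_i(K_f)-\iota\quad\text{whenever }\lambda_i(K_f)\ge\mu+x_r. \tag{8}$$

Follow a vector through the successive factors, measuring its Rayleigh quotient with respect to the current matrix $K_j$. The quotient does not decrease along an exponential flow, by Lemma 3.3(a). It also does not decrease when $K_j$ is replaced by $K_{j+1}$. A factor $G_j$ changes it by at most $4\omega\|K_j\|_2\le4\omega R\beta$, and changes the logarithm of the length of the vector by at most $2\omega$. Put $\delta=6R^{-5}\beta$, and note that $\delta\le\iota$ and $\delta\le x_r/100$.

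If $f=0$, follow the span of the first $i$ eigenvectors of $K_0$, which lies in $X_0$. This gives $\rho_i\ge\lambda_i(K_0)-\delta$, and both claims follow.

Now let $f\ge1$ and $h=\eta_f+\dots+\eta_t$, so that $h\ge r\eta_t\ge r/\beta$. Integrating Lemma 3.3(a) and accounting for the factors $G_j$ gives, for all $x\ne0$,
$$\mathrm{ray}_{K_f}(x)-\delta\le\frac1h\ln\frac{\|\Phi x\|}{\|x\|}\le\mathrm{ray}_{K_t}(\Phi x)+\delta. \tag{9}$$
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\Phi$. Apply the left inequality in (9) to the span of the first $i$ eigenvectors of $K_f$. Apply the right one to the span of the first $k+1$ right singular vectors of $\Phi$. By Lemma 3.1(a),
$$\sigma_i\ge e^{h(\lambda_i(K_f)-\delta)},\qquad \sigma_{k+1}\le e^{h(\mu+\delta)}. \tag{10}$$

For a nonzero $v$ in the span of the first $i$ right singular vectors of $\Phi$, put
$$y=G_fU(V^{\mathsf T}G_fU)^{-1}V^{\mathsf T}v.$$
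Then $\Phi y\in X_t$, $VV^{\mathsf T}y=v$ and $\|y\|\le R^{14}\|v\|$. As $v$ varies, the vectors $\Phi y$ fill an $i$-dimensional subspace of $X_t$. Since $\|\Phi y\|\ge\|\Phi v\|\ge\sigma_i\|v\|$, (9) and (10) give
$$\mathrm{ray}_{K_t}(\Phi y)\ge\lambda_i(K_f)-2\delta-\frac{14\ln R}{h}\ge\lambda_i(K_f)-x_r.$$
This proves (7).

If $\lambda_i(K_f)\ge\mu+x_r$, then (10) gives $\sigma_i/\sigma_{k+1}\ge e^{0.98hx_r}\ge R^{19}$. Hence $\|\Phi y-\Phi v\|\le\sigma_{k+1}\|y\|\le R^{-5}\|\Phi v\|$. Applying (9) to $v$,
$$\mathrm{ray}_{K_t}(\Phi y)\ge\mathrm{ray}_{K_t}(\Phi v)-4R^{-5}\|K_t\|_2\ge\lambda_i(K_f)-2\delta-4R^{-4}\beta.$$
This proves (8).

**Proof of (a).** For real $s$, let $D(s)$ count the indices $i\le k$ with $\rho_i+\iota\le s<\lambda_i(K_t)$. We show that $|s-\mu|>x_r$ implies $D(s)\le r-1$. Note that $K_t-K_f$ has rank at most $r-1$.

If $s>\mu+x_r$, then by (8) every counted index has $\lambda_i(K_f)\le s<\lambda_i(K_t)$. By Lemma 3.1(b), there are at most $r-1$ such indices.

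If $s<\mu-x_r$, consider $i\le k-r+1$. Lemma 3.1(b) gives $\lambda_i(K_f)\ge\mu$, so $\rho_i>s$ by (7). Hence only the last $r-1$ indices can be counted.

Since also $D(s)\le k$, it follows that $D(s)\le\#\{r\le k:|s-\mu|\le x_r\}$. Therefore
$$\mathrm{cost}(X_t,K_t)-\mathrm{opt}(K_t)=\sum_{i\le k}(\lambda_i(K_t)-\rho_i)\le k\iota+\int D(s)\,ds\le k\iota+\sum_{r=1}^k2x_r\le\beta.$$

**Proof of (b).** The projectors $X_{t-1}$ and $G_tX_{t-1}$ differ by at most $\omega$ in spectral norm. Their squared Frobenius distance is thus at most $2k\omega^2$, and their costs for $K_t$ differ by at most $\omega R\beta_t$. Put $J_t=\mathrm{cost}(X_t,K_t)$. Lemma 3.3(b) gives
$$\|X_t-X_{t-1}\|_F^2\le2\eta_t\Big(J_{t-1}-J_t+\|(I-X_{t-1})b_t\|^2\Big)+4k\omega^2+2\eta_t\omega R\beta_t.$$
The last two terms add up to at most $1/R$. Since $\eta_t$ is nonincreasing and $J_t\ge0$, summation by parts gives $\sum_t\eta_t(J_{t-1}-J_t)\le\eta_1J_0$. ∎

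## 5. Additive-error algorithm

### 5.1 Algorithm description

We may ignore initial zero rows, so assume $a_1\ne0$. Let $R\ge\max\{n,d,1/\varepsilon,100\}$ be given.

> **Algorithm 1.** Run SlowRotate with $K_0=0$, $b_t=a_t$ and $\beta_t=\varepsilon\|A_t\|_F^2$. At time $t$, output $X_t$ if $\mathrm{cost}(X_t,M_t)\le\mathrm{OPT}_t+\beta_t$. Otherwise output $\mathrm{Top}(M_t)$, without changing the state of SlowRotate.

### 5.2 Error and recourse bounds

**Theorem 5.1.** *Algorithm 1 always satisfies $\|A_t-A_tP_t\|_F^2\le\mathrm{OPT}_t+\varepsilon\|A_t\|_F^2$. Its expected recourse is*
$$O\!\left(\frac{\log R\,\log(2k)}{\varepsilon}\Big(1+\log\frac{\|A\|_F^2}{\|a_1\|^2}\Big)\right).$$

*Proof.* The error bound holds by construction. On the event of Lemma 4.3, the output is always $X_t$, and the recourse is at most
$$1+\frac{160H_k\ln R}{\varepsilon}\sum_t\frac{\|a_t\|^2}{\|A_t\|_F^2}.$$
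The sum is at most $1+\ln(\|A\|_F^2/\|a_1\|^2)$. Outside that event the recourse is at most $2kn$, which contributes at most $2$ to the expectation. ∎

## 6. Relative-error algorithm

### 6.1 Algorithm description

Let $N\ge\max\{n,d,\kappa,1/\varepsilon,100\}$. A *phase* is a maximal interval of times in which $T\le\mathrm{OPT}_t<2T$, where $T=2^j$ for an integer $j$. There are at most $\log_2\kappa+2$ phases.

The *early part* of a phase consists of its times with $\lambda_{k+1}(M_t)\le T/\sqrt k$. The *late part* consists of the rest. Since $\lambda_{k+1}(M_t)$ is nondecreasing, the early part comes first. Either part may be empty.

> **Algorithm 2.**
>
> **1. While $\mathrm{OPT}_t=0$.** Keep a $k$-dimensional subspace containing all rows so far. When a row falls outside it, drop one direction orthogonal to the earlier rows and add the new row.
>
> **2. Early part of a phase, starting at time $s$.**
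> - Output $\mathrm{Top}(M_s)$. Start SlowRotate with $K_0=M_s$, constant tolerance $\varepsilon T$, and $R=N^3$.
> - Let $p=\lceil\log_2(2N^2)\rceil+1$. Feed each later row $a_t$ to SlowRotate as the $p$ vectors $\sqrt w\,a_t$, for $w=2^{1-p},2^{1-p},2^{2-p},\dots,2^{-1}$. These weights sum to one.
> - After the last of these vectors, output the current subspace if it satisfies (1). Otherwise output $\mathrm{Top}(M_t)$, without changing the state of SlowRotate.
>
> **3. Late part of a phase.** Divide it into consecutive *stages*. A stage starting at time $s_0$ has parameters
> $$\tau=\lambda_{k+1}(M_{s_0}),\qquad m=T/\tau,\qquad\theta=\varepsilon\tau/102,\qquad\nu=\tau+12\theta.$$
> It lasts while the phase continues and $\lambda_{k+1}(M_t)\le\tau+\theta$. Divide each stage into consecutive *rounds*. A round starting at time $s$ proceeds as follows.
> - Let $v_1,\dots,v_d$ be an orthonormal eigenbasis of $M_s$, in order of decreasing eigenvalue. Output the projector $Q_s$ onto $v_1,\dots,v_k$. Put $u_s=u_\nu(M_s)$.
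> - If $u_s<960\,\theta m$, set $S=\emptyset$ and $B=0$. Call the round *final*.
> - Otherwise call the round *sampled*. Put each $i\le k$ into $S$ independently with probability $80m(\nu-\lambda_i(M_s))_+/u_s$, and set
> $$B=46\,\theta\sum_{i\le k,\ i\notin S}v_iv_i^{\mathsf T}.$$
> - For $t>s$, output $P_t=\mathrm{Top}(M_t+B+\theta P_{t-1})$, as long as the stage continues and $\lambda_{k+1}(M_t+B)\le\tau+35\theta$.

The sampling probabilities are at most one, because $\lambda_i(M_s)\ge\tau$ for $i\le k$. A final round lasts until its stage ends. Also $1/2<m<\sqrt k$. Phases and stages depend only on the stream, not on the random choices.

### 6.2 Running time analysis

The algorithm stores $O(1)$ matrices of order $d$. For each row it performs $O(\log N)$ eigendecompositions, matrix exponentials and orthogonalizations of order $d$. We assume that these operations are exact, and we have not tried to reduce their cost.

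### 6.3 Error and recourse bounds

**Theorem 6.1.** *Algorithm 2 always satisfies (1). Its expected recourse is $O\big((k+\sqrt k/\varepsilon)\log^3N\log(2k)\big)$.*

#### 6.3.1 Intermediate results

We begin with the early parts.

**Lemma 6.2.** *The total expected recourse inside the early parts of all phases is $O\big((k+\sqrt k/\varepsilon)\log^3N\log(2k)\big)$.*

*Proof.* Consider an early part $[s,e]$, and put $\alpha=(\varepsilon+k^{-1/2})T$. We have $\|A\|_F^2\le\kappa\,\mathrm{OPT}_s\le2NT\le R\varepsilon T$, and at most $np\le R$ vectors are fed to SlowRotate. So Lemma 4.3 applies, with the constant step size $\eta=O(\log N\log(2k)/(\varepsilon T))$. Its failure contributes at most $2knR^{-2}\le1$ to the expectation. Assume that it succeeds.

Let $b$ be one of the vectors fed in. Let $K$ and $X$ be the matrix and the subspace just before it, and put $\ell=b^{\mathsf T}(K+\alpha I)^{-1}b$. The first piece of a row has squared norm at most $T/N\le\alpha$. Every later piece has weight equal to the total weight of the pieces before it. In both cases $bb^{\mathsf T}\preceq K+\alpha I$, so $\ell\le1$.

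By Lemma 3.1(c) and Lemma 4.3(a), the compression of $K$ to $X^\perp$ has norm at most $\lambda_{k+1}(K)+\varepsilon T\le\alpha$. With $\Psi_\alpha(K)=\ln\det(I+K/\alpha)$, it follows that
$$\|(I-X)b\|^2\le2\alpha\ell\le4\alpha\ln(1+\ell)=4\alpha\big(\Psi_\alpha(K+bb^{\mathsf T})-\Psi_\alpha(K)\big).$$
Each row causes $p$ internal steps. By Cauchy–Schwarz and Lemma 4.3(b), the recourse inside this early part is at most
$$p\Big(1+4\eta T+8\eta\alpha\big(\Psi_\alpha(M_e)-\Psi_\alpha(M_s)\big)\Big). \tag{11}$$

It remains to add up the increments of $\Psi$. Let $\alpha'>\alpha$ be the parameter of the next nonempty early part. Treating the top $k$ eigenvalues and the others separately,
$$\Psi_\alpha(M_e)-\Psi_{\alpha'}(M_e)\le k\ln(\alpha'/\alpha)+\mathrm{OPT}_e/\alpha\le k\ln(\alpha'/\alpha)+2\sqrt k.$$
Each $\Psi_\alpha$ is nonnegative and nondecreasing in time. At the end of the last early part, its value is at most $k\ln(1+2N^2)+2\sqrt k$. The values of $\alpha$ span a ratio of at most $2\kappa$. Hence the increments over all early parts add up to $O(k\log N)$.

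Finally, $p=O(\log N)$ and
$$\eta T=O\Big(\frac{\log N\log 2k}{\varepsilon}\Big),\qquad\eta\alpha=O\Big(\Big(1+\frac1{\varepsilon\sqrt k}\Big)\log N\log2k\Big).$$
Summing (11) over the $O(\log N)$ phases proves the lemma. ∎

Next we show that a round is accurate and that its recourse is small. Write $Q_t$ for an optimal projector for $M_t$.

**Lemma 6.3.** *Every output of a round $[s,e]$ satisfies (1). The recourse of the round, including the step to time $e+1$ if that time is in the same phase, is*
$$O\big(m+|S|+(\mathrm{OPT}_e-\mathrm{OPT}_s)/\theta\big).$$

*Proof.* We have $M_t\succeq M_s\succeq\tau Q_s$ for $t\ge s$. Therefore every projector $P$ of rank $k$ satisfies
$$\tfrac12\|P-Q_s\|_F^2=\mathrm{tr}((I-P)Q_s)\le\mathrm{cost}(P,M_t)/\tau. \tag{12}$$

We prove by induction that $\mathrm{cost}(P_t,M_t)\le\mathrm{OPT}_t+\varepsilon T$, which implies (1). This is clear for $t=s$. For $t>s$, (12) and the induction hypothesis give $\|Q_t-Q_s\|_F^2\le4m$ and $\|P_{t-1}-Q_s\|_F^2\le6m$. Hence
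$$\mathrm{tr}((I-Q_t)P_{t-1})\le10m,\qquad\mathrm{tr}((I-Q_t)B)\le46\theta\,\mathrm{tr}((I-Q_t)Q_s)\le92\theta m.$$
With $L_t=M_t+B+\theta P_{t-1}$, we obtain
$$\mathrm{cost}(P_t,M_t)\le\mathrm{opt}(L_t)\le\mathrm{cost}(Q_t,L_t)\le\mathrm{OPT}_t+102\,\theta m=\mathrm{OPT}_t+\varepsilon T. \tag{13}$$

Now apply Lemma 4.2 to the matrices $M_t+B$. The projector $Q_s$ is optimal for $M_s+B$, and $\mathrm{opt}(M_s+B)=\mathrm{OPT}_s$.

In a final round, take $\mu=\tau+\theta$. The last term in that lemma is then $u_s<960\,\theta m$.

In a sampled round, take $\mu=\tau+35\theta$, so that the level in that lemma is $\tau+46\theta$. Every raised eigenvalue is at least this large, so the last term is at most $46\theta|S|$.

Together with (13), this bounds the recourse inside the round. If time $e+1$ is in the same phase, its output is $Q_{e+1}$. By (12), $\|Q_{e+1}-P_e\|_F^2\le20m$. ∎

The next lemma is where the random choice of spares is used. For a sampled round starting at $s$, let $t^*$ be the last time in the stage with
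$$c_\nu(M_s)-c_\nu(M_{t^*})\le u_s/100.$$
This time does not depend on $S$. Call the round *successful* if it lasts at least through time $t^*$.

**Lemma 6.4.** *Conditioned on all earlier random choices, a sampled round is successful with probability at least $0.8$.*

*Proof.* Let $Z$ project onto the eigenvectors of $M_{t^*}$ with eigenvalue at least $\nu$. Since $\lambda_{k+1}(M_{t^*})<\nu$, we have $Z\preceq Q_{t^*}$. So (12) gives
$$\sum_{i>k}\|Zv_i\|^2\le\mathrm{tr}(Q_{t^*}(I-Q_s))\le2m.$$
Lemma 4.1, applied to $(M_s,M_{t^*})$, gives
$$\mathbb E\sum_{i\in S}\|Zv_i\|^2\le\frac{80m}{u_s}\,\mathrm{tr}\big(Z(\nu I-M_s)_+\big)\le\frac{80m}{100}.$$
By Markov's inequality, $\sum_{i\in S}\|Zv_i\|^2\le8m$ with probability at least $0.9$. Also $|S|$ has mean $80m>40$ and variance at most $80m$. By Chebyshev's inequality, $|S|\ge40m$ with probability at least $0.9$. Assume that both events hold.

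Let $V$ be the span of the $v_i$ with $i>k$ or $i\in S$. Then $\dim V=d-k+|S|$, and $B$ is $46\theta$ times the projector onto $V^\perp$. The restriction of $Z$ to $V$ has squared Frobenius norm at most $10m$. So at most $20m\le|S|$ of its squared singular values exceed $1/2$. Hence $V$ has a subspace $V'$ of dimension $d-k$ on which $\|Zx\|^2\le\|x\|^2/2$.

For a nonzero $x\in V'$, put $y=(I-Z)x$. Then $\|y\|^2\ge\|x\|^2/2$, so these vectors $y$ fill a subspace of dimension $d-k$. The projection of $y$ onto $V$ has norm at least
$$\frac{\langle x,y\rangle}{\|x\|}=\frac{\|y\|^2}{\|x\|}\ge\frac{\|y\|}{\sqrt2}.$$
Thus $\mathrm{ray}_B(y)\le23\theta$. Also $\mathrm{ray}_{M_{t^*}}(y)\le\nu$, because $Zy=0$. By Lemma 3.1(a),
$$\lambda_{k+1}(M_{t^*}+B)\le\nu+23\theta=\tau+35\theta.$$
By monotonicity, the same bound holds at all earlier times of the round. ∎

We can now bound the cost of a whole late part.

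**Lemma 6.5.** *The expected recourse inside the late part of a phase is $O(\sqrt k\,\varepsilon^{-1}\log(2k))$.*

*Proof.* Fix a stage, and let $\Delta$ be the increase of $\mathrm{OPT}_t$ within it. Suppose a successful round starts at $s$ and the next round starts at $s'$ in the same stage. Then $s'>t^*$, so (2) gives
$$(u_s-u_{s'})+(\mathrm{OPT}_{s'}-\mathrm{OPT}_s)=c_\nu(M_s)-c_\nu(M_{s'})>u_s/100.$$
Hence either $u_{s'}\le(1-1/200)u_s$, or the optimum increases by at least $u_s/200\ge4\theta m$.

The quantity $u_s$ is nonincreasing. In sampled rounds it lies between $960\,\theta m$ and $12\theta k$. So the stage always has $O(\log(2k)+\Delta/(\theta m))$ successful rounds.

By Lemma 6.4, the expected number of sampled rounds is at most $1.25$ times this bound. There is at most one final round. In each sampled round, $|S|$ has conditional mean $80m$. By Lemma 6.3, the stage has expected recourse $O(m\log(2k)+\Delta/\theta)$.

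From one stage to the next, $\tau$ grows by a factor of more than $1+\varepsilon/102$. So the values of $m$ decrease geometrically from at most $\sqrt k$, and they add up to $O(\sqrt k/\varepsilon)$. The values of $\Delta$ add up to at most $T$, and every stage has $\theta\ge\varepsilon T/(102\sqrt k)$. The lemma follows. ∎

#### 6.3.2 Proof of Theorem 6.1

The error bound holds by construction in Steps 1 and 2, and by Lemma 6.3 in Step 3.

Step 1 changes the subspace only when the rank of $A_t$ increases. This happens at most $k$ times, and each change costs at most $2$. Entering an early or a late part costs at most $2k$, for a total of $O(k\log N)$. The early parts are covered by Lemma 6.2. By Lemma 6.5, the late parts cost $O(\sqrt k\,\varepsilon^{-1}\log(2k)\log N)$ in expectation. Adding these bounds proves the theorem. ∎

## 7. Lower bounds

Throughout this section, $0<\varepsilon\le1/16$ and $\kappa_0\ge(2k)^{40}$. The streams we construct have length polynomial in $k$, $1/\varepsilon$ and $\log\kappa_0$.

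### 7.1 Randomized algorithms

The adversary keeps a queue of groups of coordinates and always raises the lowest group, in random order. Accuracy forces the algorithm to omit most of that group. It also forces the algorithm to take each coordinate back as soon as it is raised.

**Theorem 7.1.** *There is a distribution over streams with $d\le2k$ and $\kappa\le\kappa_0$ on which every randomized online algorithm that always satisfies (1) has expected recourse*
$$\Omega\!\left(\frac{k\ln\kappa_0}{\ln(1+\varepsilon\sqrt k)}\right).$$

*Proof.* Put
$$x=\varepsilon\sqrt k,\quad\rho=16\varepsilon,\quad b=\Big\lceil\frac{\ln(1+x)}{\varepsilon}\Big\rceil,\quad m=\Big\lfloor\frac kb\Big\rfloor,\quad J=\Big\lfloor\frac{\ln\kappa_0}{32\varepsilon}\Big\rfloor,\quad L_j=(1+\rho)^j.$$
Since $b\le\lceil\sqrt k\rceil\le k$, we have $m\ge k/(2b)$. Also $b\le3\varepsilon^{-1}\ln(1+x)$. From $\ln(1+\rho)\ge8\varepsilon$ and $\ln(1+x)\ge x/(1+x)$, we get
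$$(1+\rho)^b-1\ge(1+x)^8-1\ge4x(1+x)\ge\frac{4x^2}{\ln(1+x)}\ge4\varepsilon m. \tag{14}$$

**The stream.** Let $d=k+m$. Divide the coordinates into groups $0,\dots,b$ of size $m$, with $k-bm$ coordinates left over. Every row is a multiple of a standard basis vector, so $M_t$ is diagonal. Call its diagonal entries *masses*.

First send one row for each coordinate, in order of decreasing mass. These rows give mass $L_{J+b}$ to the leftover coordinates and mass $L_g$ to the coordinates of group $g$.

Then perform passes $j=0,\dots,J-1$. At the start of pass $j$, the groups have masses $L_j,\dots,L_{j+b}$. During the pass, raise the coordinates of the lowest group to mass $L_{j+b+1}$, one row each, in a fresh uniformly random order.

The first nonzero optimum is $1$. Also $(1+\rho)^b\le3(2k)^{16}$ and $L_J\le\sqrt{\kappa_0}$. Hence $\kappa\le2kL_{J+b}\le\kappa_0$.

**What accuracy forces.** At any moment in pass $j$, let $U$ be the set of coordinates of the lowest group that have not yet been raised. Then
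$$\mathrm{OPT}_t=|U|L_j+(m-|U|)L_{j+1}\le mL_{j+1}.$$
Put $w_i=1-(P_t)_{ii}$. These numbers lie in $[0,1]$ and sum to $m$. So (1) implies
$$\sum_{i\in U}(1-w_i)\rho L_j+\sum_{i\notin U}w_i\big((M_t)_{ii}-L_{j+1}\big)=\mathrm{cost}(P_t,M_t)-\mathrm{OPT}_t\le\varepsilon mL_{j+1}.$$
Every term on the left is nonnegative. The first sum gives $\sum_{i\in U}(1-w_i)\le m/8$. The second sum, with (14), gives $w_i\le1/4$ for every coordinate $i$ already raised in this pass.

**The recourse.** Suppose $|U|\ge m/2$. Given the past, the next coordinate $i$ is uniform in $U$. So the expected value of $w_i$ is at least $3/4$ before the row arrives, and $w_i\le1/4$ afterwards. By Jensen's inequality, this step has expected recourse at least $1/4$.

Each pass has at least $m/2$ such steps. The total expected recourse is therefore at least
$$\frac{Jm}8\ge\frac{Jk}{16b}=\Omega\!\left(\frac{k\ln\kappa_0}{\ln(1+x)}\right).\qquad∎$$

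### 7.2 Deterministic algorithms

**Theorem 7.2.** *For every deterministic online algorithm that satisfies (1), there is a stream with $d=k+1$ and $\kappa\le\kappa_0$ on which its recourse is $\Omega(k\varepsilon^{-1}\ln\kappa_0)$. The same bound holds for randomized algorithms if each row may depend on the earlier outputs.*

*Proof.* Put $\rho=4\varepsilon$, $L_j=(1+\rho)^j$ and $J=\lfloor\ln\kappa_0/(8\varepsilon)\rfloor$. Begin with the standard basis, so that $M_t=I$. Then perform passes $j=0,\dots,J-1$.

During pass $j$, the matrix $M_t$ equals $L_j$ on a subspace $U$ and $L_{j+1}$ on $U^\perp$. Initially $U=\mathbb R^{k+1}$. While $U\ne\{0\}$, we have $\mathrm{OPT}_t=L_j$. Let $v$ be a unit normal to the current output. By (1), the projection of $v$ onto $U$ has squared norm at least $1-\varepsilon/\rho=3/4$.

Let $w$ be this projection, normalized. Send the row $\sqrt{\rho L_j}\,w$, and replace $U$ by $U\cap w^\perp$. If $U$ is still nonzero, the new unit normal $v'$ satisfies $\langle v',w\rangle^2\le1/4$. So $w^{\mathsf T}P_tw$ changes by at least $1/2$, and the step has recourse at least $1/4$.

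Each pass has $k$ such steps and ends with $M_t=L_{j+1}I$. The total recourse is at least $Jk/4$, and $\kappa\le(k+1)L_J\le\kappa_0$. ∎

## References

[BDM+20] V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff and S. Zhou. Near optimal linear algebra in the online and sliding window models. FOCS, 2020.

[Bro91] R. W. Brockett. Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems. *Linear Algebra Appl.* 146, 1991.

[CMP16] M. B. Cohen, C. Musco and J. Pachocki. Online row sampling. APPROX, 2016.

[DRVW06] A. Deshpande, L. Rademacher, S. Vempala and G. Wang. Matrix approximation and projective clustering via volume sampling. *Theory of Computing* 2, 2006.

[DS01] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

[FKL+91] A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator and N. E. Young. Competitive paging algorithms. *J. Algorithms* 12, 1991.

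[FLNS21] H. Fichtenberger, S. Lattanzi, A. Norouzi-Fard and O. Svensson. Consistent $k$-clustering for general metrics. SODA, 2021.

[HJ13] R. A. Horn and C. R. Johnson. *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.

[HP14] M. Hardt and E. Price. The noisy power method: a meta algorithm with applications. NIPS, 2014.

[LV17] S. Lattanzi and S. Vassilvitskii. Consistent $k$-clustering. ICML, 2017.

[Oja82] E. Oja. A simplified neuron model as a principal component analyzer. *J. Math. Biology* 15, 1982.

[SST06] A. Sankar, D. A. Spielman and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. *SIAM J. Matrix Anal. Appl.* 28, 2006.

[ST85] D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM* 28, 1985.

[WZ26] D. P. Woodruff and S. Zhou. Consistent low-rank approximation. ICLR, 2026. arXiv:2603.02148.
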